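\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,booktabs,bm}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Gaugino masses from a generalized messenger sector without the dominance assumption}

\vspace{2ex}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kawase, Maekawa and Sakurai obtained non-universal gaugino masses in a grand unified theory (GUT) by assuming that one messenger pair, $X+\bar X$ or $Q+\bar Q$, accidentally dominates all the others. We remove this assumption. For any GUT whose continuous $R$ symmetry is broken only by the supersymmetry-breaking spurion, we sum the one-loop contributions of all heavy fields in closed form. If the $R$ charges of quarks and leptons respect $SU(5)$, the GUT relation of the gaugino masses is always violated, by a quantized amount independent of the couplings. Among all representations, only $X+\bar X$ can be the sole messenger of such a theory. Applied to the anomalous $U(1)$ model of $SO(10)$ unification, the sum gives $M_a/\alpha_a\propto(43/5,7,5)$. We also construct $SU(5)$ models with generic interactions in which only $X+\bar X$, or only $Q+\bar Q$, contributes. The second uses holomorphic zeros in place of the $R$ symmetry. Both preserve one-loop gauge coupling unification.
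\end{abstract}

\section{Introduction}

The ratios of the gaugino masses in the minimal supersymmetric standard model (MSSM) are among the few collider observables that reflect physics near the unification scale. In gauge-mediated supersymmetry (SUSY) breaking \cite{DN}, one messenger with mass $m_\Phi$ and SUSY-breaking mass term $F_\Phi$ gives
\begin{equation}
 M_a=n_a\frac{\alpha_a}{4\pi}\frac{F_\Phi}{m_\Phi},\qquad a=1,2,3 ,
\end{equation}
with the Dynkin indices of Table \ref{tab:n}. Complete $SU(5)$ multiplets lead to the GUT relation $M_1/\alpha_1=M_2/\alpha_2=M_3/\alpha_3$. Incomplete ones in general do not \cite{Martin}.

\begin{table}[h]
\centering
\begin{tabular}{ccccc}\toprule
 & representation & $n_1$ & $n_2$ & $n_3$\\ \midrule
$Q+\bar Q$ & $(\bm3,\bm2)_{1/6}+\text{c.c.}$ & $1/5$ & 3 & 2\\
$U+\bar U$ & $(\bm3,\bm1)_{2/3}+\text{c.c.}$ & $8/5$ & 0 & 1\\
$D+\bar D$ & $(\bm3,\bm1)_{-1/3}+\text{c.c.}$ & $2/5$ & 0 & 1\\
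$L+\bar L$ & $(\bm1,\bm2)_{-1/2}+\text{c.c.}$ & $3/5$ & 1 & 0\\
$E+\bar E$ & $(\bm1,\bm1)_{-1}+\text{c.c.}$ & $6/5$ & 0 & 0\\
$G$ & $(\bm8,\bm1)_0$ & 0 & 0 & 3\\
$W$ & $(\bm1,\bm3)_0$ & 0 & 2 & 0\\
$X+\bar X$ & $(\bm3,\bm2)_{-5/6}+\text{c.c.}$ & 5 & 3 & 2\\ \bottomrule
\end{tabular}
\caption{Messenger indices, normalized to $n_a=1$ for $\bm5+\bar{\bm5}$.}
\label{tab:n}
\end{table}

Kawase, Maekawa and Sakurai (KMS) \cite{KMS} observed that GUTs with an anomalous $U(1)$ symmetry \cite{M01,MY} contain many incomplete multiplets and still explain gauge coupling unification. They assumed that one pair dominates the mediation. This gave $M_1:M_2:M_3\sim5:6:12$ for $X+\bar X$ and $1/5:6:12$ for $Q+\bar Q$, and they showed how to recognize these spectra at the LHC. The dominance, however, was attributed to an accident among the coefficients of some 20 to 50 pairs. Without it their gaugino masses are arbitrary. A large accidental enhancement is also needed to overcome the direct couplings of the spurion to the sfermions.

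Incomplete messengers have been obtained in other ways. These include specially chosen $SO(10)$ superpotentials \cite{Raby,magic} and product groups \cite{BIY}, and they are often taken as an input \cite{BYY,CLMR}. The pattern $(5,3,2)$ also arises from vector messengers, with very different scalar masses \cite{DKK}.

Two general results are closest to this paper. Cheung, Fitzpatrick and Shih \cite{CFS} showed that an $R$ symmetry makes the messenger determinant a monomial in the spurion (see also \cite{Marques}). They concluded that the GUT relation holds however the messengers are split. Their analysis does not include the sector that breaks the unified group. Separately, an unbroken $R$ symmetry in a four-dimensional GUT is known to leave charged exotic fields massless \cite{BKS,FRV,HIS,CLRS}, and this has been read as a no-go theorem. We combine the determinant argument of \cite{CFS} with the weight and anomaly counting of \cite{GW,FRV,HIS}. Similar counting constrains axion couplings in GUTs \cite{ANR}.

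Our results are the following.
\begin{enumerate}
\item When the $R$ symmetry extends to the GUT-breaking sector, the conclusion of \cite{CFS} is reversed: the GUT relation cannot hold. The full gaugino masses are given by \eqref{eq:N}.
\item In such a theory the only possible single messenger is $X+\bar X$, whatever the gauge group and the representations.
\item With an $R$-charged spurion, the $SO(10)$ model to which KMS appeal predicts $M_1:M_2:M_3\sim8.6:14:30$, independently of its unknown coefficients.
\item Both spectra of KMS follow from symmetries in explicit models with generic interactions. The competing contributions to sfermion masses are then suppressed by powers of a small parameter.
\end{enumerate}
As in \cite{KMS}, SUSY breaking is described by a spurion, and gaugino masses are computed at one loop and at first order in its $F$ term. The word ``exact'' always refers to this order.

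\section{Overview of the mass spectrum}

Let the spurion have the value $S+\theta^2F$. For a charged irreducible representation $\rho$ of the standard model (SM) group, we write $[\rho]=\rho+\bar\rho$ if $\rho$ is complex and $[\rho]=\rho$ if it is real. We call $[\rho]$ a species. If $M_\rho(S)$ is the mass matrix of the heavy chiral fields of this species, then \cite{GR,CFS}
\begin{equation}\label{eq:M}
 M_a=\frac{\alpha_a}{4\pi}\sum_{[\rho]}n_a(\rho)\Lambda_\rho ,\qquad
 \Lambda_\rho=F\frac{\partial}{\partial S}\ln\det M_\rho .
\end{equation}
Because $M_a/\alpha_a$ does not run at one loop, this holds at every scale below the lightest messenger.

\subsection{Sum over all heavy fields}

We consider weakly coupled theories with the following properties.
\begin{enumerate}
\item[(A)] The gauge group $\mathcal G$ contains $SU(5)$, with the SM embedded in the usual way. There are finitely many chiral fields, and their vacuum expectation values (VEVs) break $\mathcal G$ to the SM group.
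\item[(B)] The superpotential $\mathcal W$ is a power series with charge 2 under a $U(1)_R$ symmetry that commutes with $\mathcal G$. The spurion is a singlet of the non-Abelian part of $\mathcal G$, has $R$ charge $r\ne0$ and a value $S\neq0$, and carries the only $F$ term. All other fields with VEVs have $R=0$.
\item[(C)] The massless charged chiral fields are the Nambu--Goldstone (NG) modes and the MSSM fields. The latter have definite $R$ charges, which are equal within each $\bm{10}$ and each $\bar{\bm5}$ of quarks and leptons.
\end{enumerate}
The representations, the higher-dimensional operators and the mechanism of doublet-triplet splitting are otherwise arbitrary. We denote the $R$ charge of $H_uH_d$ by $r_H$.

The complexified $R$ symmetry rescales $S$ and leaves the other VEVs fixed. A vacuum for one value of $S$ is therefore a vacuum for all nonzero values. The heavy vector multiplets do not act as messengers, and \eqref{eq:M} is the complete one-loop result.

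The mass term of two fields with $R$ charges $r_i$ and $r_j$ is proportional to $S^{(2-r_i-r_j)/r}$. The massless fields have definite charges, so the heavy fields can also be chosen to have definite charges. Every term in the expansion of $\det M_\rho$ then has the same degree:
\begin{equation}\label{eq:det}
 \det M_\rho\propto S^{\nu_\rho},\qquad
 r\nu_\rho=\sum_{\text{rows}}(1-r_i)+\sum_{\text{columns}}(1-r_j).
\end{equation}
Here $\nu_\rho$ is a non-negative integer. Thus
\begin{equation}\label{eq:MN}
 M_a=N_a\frac{\alpha_a}{4\pi}\frac FS,\qquad N_a=\sum_{[\rho]}\nu_\rho\, n_a(\rho).
\end{equation}

It is useful to keep the whole messenger representation $\mathcal M=\sum\nu_\rho[\rho]$. Equations between representations below are equations between SM characters, with singlets dropped. For both real and complex species, \eqref{eq:det} gives
\begin{equation}
 r\mathcal M=\sum_{i\in\text{heavy}}(1-r_i)(\rho_i+\bar\rho_i).
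\end{equation}
We evaluate this by summing over all chiral fields and subtracting the massless ones.
\begin{itemize}
\item The sum over all fields is a real linear combination of $SU(5)$ characters, because $R$ commutes with $SU(5)$. By (C), so is the sum over quarks and leptons. We call the difference of these two sums $\mathcal U$.
\item The NG modes are gauge variations of fields with $R=0$, so they have $R=0$. They form the self-conjugate representation $\mathrm{adj}\,\mathcal G-G-W$. Their sum is $2(\mathrm{adj}\,\mathcal G-G-W)$.
\item The sum over the two Higgs doublets is $(2-r_H)[L]$.
\end{itemize}
Dividing by $r$, we obtain
\begin{equation}\label{eq:char}
 \mathcal M=\mathcal K-p\,(G+W)+q\,[L],\qquad
 p=-\frac2r,\qquad q=\frac{r_H-2}{r},
\end{equation}
where $\mathcal K=(\mathcal U-2\,\mathrm{adj}\,\mathcal G)/r$ is a combination of $SU(5)$ characters.

The numbers $p$ and $q$ are integers. To see this, note that weights related by the Weyl group of $SU(5)$ have equal multiplicity in $\mathcal K$. A weight $w_X$ of $X$ and a nonzero weight $w_G$ of $G$ are both roots of $SU(5)$, so they are related in this way. The same is true of a doublet weight $w_L$ and a triplet weight $w_D$ of the $\bar{\bm5}$. Hence
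\begin{equation}\label{eq:pq}
 p=\mathrm{mult}_{\mathcal M}(w_X)-\mathrm{mult}_{\mathcal M}(w_G),\qquad
 q=\mathrm{mult}_{\mathcal M}(w_L)-\mathrm{mult}_{\mathcal M}(w_D),
\end{equation}
and the multiplicities in $\mathcal M$ are integers.

\subsection{Deviation from the GUT relation}

The three Dynkin indices of $\mathcal K$ have a common value $k$. Taking the indices of \eqref{eq:char} gives our main formula,
\begin{equation}\label{eq:N}
 \boxed{(N_1,N_2,N_3)=k\,(1,1,1)-p\,(0,2,3)+q\,(3/5,1,0),\qquad p\neq0 .}
\end{equation}
Since $N_3$ is an integer, so is $k$. No coupling constant and no heavy mass appears. Eliminating $k$ and $q$, we find $5N_1-3N_2-2N_3=12p$, or
\begin{equation}\label{eq:rule}
 5\frac{M_1}{\alpha_1}-3\frac{M_2}{\alpha_2}-2\frac{M_3}{\alpha_3}
 =\frac{3p}{\pi}\frac FS\neq0 .
\end{equation}
The GUT relation would make the left-hand side vanish. It is therefore violated in every theory satisfying (A)--(C). Since $3(N_1-N_2)+2(N_1-N_3)=12p$, the violation has a minimum size:
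\begin{equation}\label{eq:gap}
 \max\{|N_1-N_2|,\,|N_1-N_3|\}\ge\frac{12}{5}.
\end{equation}

The term proportional to $p$ comes from the NG modes. It is absent if the $R$ symmetry is imposed only on a separate messenger sector, as in \cite{CFS}. It is also absent for an ordinary $U(1)$ symmetry. In that case $1-r_i$ is replaced by $-r_i$ in \eqref{eq:det}, and the NG modes drop out of the sum.

\subsection{A single messenger}\label{sec:single}

Suppose that only one species contributes, so that $\mathcal M=\nu[\rho]$. We allow any SM representation $\rho$, not only those of Table \ref{tab:n}, and show that $[\rho]=X+\bar X$.

By \eqref{eq:pq} and $p\ne0$, some weight of $[\rho]$ is a root of $SU(5)$. All its weights then lie in the root lattice. We restrict \eqref{eq:char} to this lattice, which is Weyl invariant and contains no weight of $[L]$. It follows that $\nu[\rho]+p(G+W)$ is Weyl invariant. Subtracting $p$ times the $\bm{24}$, we see that
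\begin{equation}
 \xi=\nu[\rho]-p[X]
\end{equation}
is Weyl invariant as well.

A point of the root lattice is an integer vector $w=(w_1,\dots,w_5)$ with $\sum w_i=0$. The Weyl group permutes its entries, and its hypercharge is $\frac56(w_4+w_5)$. The quantity $|w_4+w_5|$ equals 1 on $[X]$ and has a fixed value $t$ on $[\rho]$. If a nonzero $w$ occurs in $\xi$, Weyl invariance therefore requires
\begin{equation}\label{eq:pairs}
 w_i+w_j\in\{\pm1,\pm t\}\qquad\text{for all } i\ne j .
\end{equation}
There are three cases.
\begin{enumerate}
\item The entries take at least four different values. Then there are at least five different pair sums, which contradicts \eqref{eq:pairs}.
\item The entries are $(a,a,b,b,c)$ with $a,b,c$ distinct. The even numbers $2a$ and $2b$ must be $t$ and $-t$, so $t\ne0$. Then $a+b=0$ contradicts \eqref{eq:pairs}.
\item Some value $a$ occurs at least three times. Then $2a$ and $-3a$ are both pair sums. If $a\neq0$, their absolute values are different and exceed 1, which is impossible. Hence $a=0$ and $t=0$, and the other two entries are $1$ and $-1$.
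\end{enumerate}
Thus a nonzero weight of $\xi$ must be a root, and can occur only if $t=0$. In that case the weights of $X$ do not occur in $[\rho]$, so every root has multiplicity $-p$ in $\xi$. This gives $\nu[\rho]=-p(G+W)$, which is impossible for a single species. We conclude that $\xi$ has no nonzero weight, and therefore
\begin{equation}
 [\rho]=X+\bar X,\qquad \nu=p .
\end{equation}
The $R$ symmetry thus selects the first scenario of KMS. The second needs a different mechanism, which we give in section \ref{sec:Q}.

\section{Explicit models}

We follow the rules of the anomalous $U(1)_A$ GUT \cite{M01,MY}. The cutoff $\Lambda\sim2\times10^{16}$ GeV is set to one. A singlet $\Theta$ of charge $-1$ has the VEV $\lambda\simeq0.22$. Every operator allowed by the symmetries is present with a generic $\mathcal O(1)$ coefficient. An operator of total charge $c\ge0$ is multiplied by $\lambda^c$. An operator with $c<0$ is absent, which is called a holomorphic zero.

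We give the spurion a large negative charge $-s$. We take $|S|\sim\lambda^s$, the usual size for a field of this charge.

\subsection{$X+\bar X$ messenger scenario}\label{sec:X}

We take $SU(5)$ with two adjoints. The $(U(1)_A,U(1)_R)$ charges are
\begin{equation}
 \Theta:(-1,0),\quad \Sigma:(-1,0),\quad \Sigma':(\sigma,2),\quad S:(-s,-2),
 \qquad s=2\sigma,\quad\sigma\ge2 .
\end{equation}
The Higgs fields $\bm5+\bar{\bm5}$ have $R=1$, and quarks and leptons have $R=1/2$. Their masses and Yukawa couplings cannot contain $S$. The Higgs doublets are kept light as in minimal $SU(5)$.

The terms that determine the vacuum and the adjoint masses are
\begin{equation}\label{eq:WX}
 \mathcal W=\mathrm{Tr}\,\Sigma'P(\Sigma)+\frac\kappa2S\,\mathrm{Tr}\,\Sigma'^2,\qquad
 P(x)=mx+yx^2+\cdots ,
\end{equation}
with $m\sim\lambda^{\sigma-1}$, $y\sim\lambda^{\sigma-2}$ and $\kappa\sim1$. The coefficients of $P$ may depend on traces of powers of $\Sigma$. For $\Sigma'=0$ and $\Sigma=v\,\mathrm{diag}(2,2,2,-3,-3)$, the vacuum equations reduce to $P(2v)=P(-3v)$. In the basis $(\Sigma,\Sigma')$ the mass matrices are
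\begin{equation}
 G:\begin{pmatrix}0&P'(2v)\\P'(2v)&\kappa S\end{pmatrix},\quad
 W:\begin{pmatrix}0&P'(-3v)\\P'(-3v)&\kappa S\end{pmatrix},\quad
 X:\begin{pmatrix}0&0\\0&\kappa S\end{pmatrix}.
\end{equation}
For quadratic $P$ the vacuum equation has the simple root $v=m/y\sim\lambda$, and $P'(2v)=-P'(-3v)=5m$. The vacuum and these nonzero masses therefore persist for generic higher terms.

The zero mode of the last matrix is eaten. The remaining $X+\bar X$ is the pair that stays massless in \cite{FRV}. The determinants for $G$ and $W$ do not depend on $S$, so
\begin{equation}
 (N_1,N_2,N_3)=(5,3,2)
\end{equation}
exactly. This agrees with \eqref{eq:N} for $(k,p,q)=(5,1,0)$.

Next we check unification. At one loop, the heavy fields lower $\alpha_a^{-1}(\Lambda)$ from its MSSM value by $\Delta_a/2\pi$. A chiral species of mass $m$ adds $n_a\ln(1/m)$ to $\Delta_a$, and a massive vector multiplet adds $-2n_a\ln(1/m)$. There are two octets and two triplets at $\lambda^{\sigma-1}$, the messenger at $|S|$, and the vector multiplet at $\lambda$. Up to logarithms of $\mathcal O(1)$ coefficients,
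\begin{align}
 \Delta_a&=\big[2(\sigma-1)(0,2,3)+(2\sigma-2)(5,3,2)\big]_a\ln\frac1\lambda
 +(5,3,2)_a\ln\frac{\lambda^s}{|S|}\notag\\
 &=10(\sigma-1)\ln\frac1\lambda+(5,3,2)_a\ln\frac{\lambda^s}{|S|}.\label{eq:DX}
\end{align}
For $|S|\sim\lambda^s$ the shift is universal, as in the mechanism of \cite{MY}. The choices $\sigma=3$ and $\sigma=5$ give $m_\Phi\sim2\times10^{12}$ GeV and $5\times10^9$ GeV, close to Cases 2 and 3 of KMS. They lower $\alpha^{-1}\simeq25$ by about 5 and 10, so the couplings remain perturbative.

\subsection{$SO(10)$ messenger scenario}\label{sec:SO10}

We now turn to the $SO(10)$ model of \cite{M01}, in which doublet-triplet splitting needs no tuning. Table \ref{tab:so10} shows the charges of model i of \cite{MY}, with the singlets of \cite{MOSY}. The assignment of $R=0$ and $R=2$ to its Higgs sector was noticed as an approximate symmetry in \cite{MOSY}. We impose it exactly and add $S$ with $s=6$ and $r=-2$.

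\begin{table}[h]
\centering
\begin{tabular}{cccc}\toprule
$SO(10)$ & $R=0$ & $R=2$ & $R=1$\\ \midrule
$\bm{45}$ & $A(-1)$ & $A'(3)$ & \\
$\bm{16}$ & $C(-4)$ & $C'(3)$ & $\Psi_i(9/2,7/2,3/2)$\\
$\overline{\bm{16}}$ & $\bar C(-1)$ & $\bar C'(6)$ & \\
$\bm{10}$ & $H(-3)$ & $H'(4)$ & $T(5/2)$\\
$\bm1$ & $\Theta(-1),\ Z(-2),\ \bar Z(-2)$ & $Z'(5)$ & \\ \bottomrule
\end{tabular}
\caption{Fields of the $SO(10)$ model, with $U(1)_A$ charges in parentheses. The fields $A,A',C',\bar C',H',Z,\bar Z$ are odd under a $Z_2$ parity.}
\label{tab:so10}
\end{table}

The $R$ symmetry keeps all terms made of $R=0$ fields and either one primed field or two matter fields. We use the following properties of these terms, established in \cite{M01,MOSY}.
\begin{itemize}
\item They have a vacuum with $\langle A\rangle\propto B-L$, $\langle\bar CC\rangle\ne0$ and vanishing primed fields, in which the SM group is unbroken.
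\item They leave three light families and give them Yukawa couplings.
\item They pair the $R=0$ fields with the $R=2$ fields, with masses of order $\lambda^2$ or larger for the charged states. The unpaired charged $R=0$ states are the NG modes and $H_u,H_d$.
\item The unpaired charged $R=2$ states are $[X]$, $[Q]$ and $[U]$ in $A'$, one $[E]$ lying mostly in $C',\bar C'$, and one $[L]$ lying mostly in $H'$.
\end{itemize}
Mass terms for two primed fields now need one power of $S$:
\begin{equation}
 \mathcal W\supset S\left(\kappa_AA'^2+\kappa_H\lambda^2H'^2+\kappa_C\lambda^3\bar C'C'+\cdots\right).
\end{equation}
For generic coefficients, these give masses to all five unpaired species. The masses are of order $\lambda^6$ for $X,Q,U$, $\lambda^8$ for $L$ and $\lambda^9$ for $E$. These are the same orders as in the original model, so its one-loop unification conditions are unchanged up to $\mathcal O(1)$ coefficients.

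Conditions (A)--(C) hold with $r_H=0$, so $p=q=1$. The charged $R=0$ and $R=2$ fields form the same representation, and $R=1$ fields have zero weight in the sum. Hence $\mathcal U=0$, $\mathcal K=\bm{45}$ and $k=8$. Equation \eqref{eq:N} gives
\begin{equation}\label{eq:so10}
 (N_1,N_2,N_3)=(43/5,\,7,\,5).
\end{equation}
As a check, this is the sum of the rows $X,Q,U,E,L$ of Table \ref{tab:n}.

The result extends to any model satisfying (A)--(C) in which $r=-2$, the other charges are $0$, $1$ or $2$, the Higgs doublets have $R=0$, and quarks and leptons have $R=1$. Let $V_0$ and $V_2$ be the representations with $R=0$ and $R=2$, and let $\mathcal T$ be the $SU(5)$ index with $\mathcal T(\bm5)=1/2$. Then
\begin{equation}\label{eq:family}
 (N_1,N_2,N_3)=(k+3/5,\,k-1,\,k-3),\qquad
 k=\mathcal T(\mathrm{adj}\,\mathcal G)+\mathcal T(V_2)-\mathcal T(V_0).
\end{equation}
All these models obey the parameter-free relation
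\begin{equation}\label{eq:free}
 5\frac{M_1}{\alpha_1}-9\frac{M_2}{\alpha_2}+4\frac{M_3}{\alpha_3}=0 .
\end{equation}

\subsection{$Q+\bar Q$ messenger scenario}\label{sec:Q}

In view of section \ref{sec:single}, we now drop the $R$ symmetry. We take the $SU(5)$ fields $\Sigma$ and $\Sigma'$ of section \ref{sec:X} with $\sigma=2$, and choose $s\ge7$. The charge of $\Sigma'^2$ is less than $s$, so neither the vacuum nor the adjoint masses depend on $S$. The $X+\bar X$ in $\Sigma'$ gets its mass from $\lambda^4\,\mathrm{Tr}\,\Sigma'^2$.

We impose matter parity, and choose the Higgs and matter charges so that their mass and Yukawa operators have charge below $s$. These operators are then free of $S$. An up-quark Yukawa coupling of order $\lambda^6$ is still allowed.

We add four fields with the following $U(1)_A$ charges:
\begin{equation}
 \psi(\bm{10}):s-1,\qquad \bar\psi(\overline{\bm{10}}):0,\qquad
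 \chi(\bm{15}):1,\qquad \bar\chi(\overline{\bm{15}}):2 .
\end{equation}
They have no VEVs. A messenger number, $+1$ for $\psi,\chi$ and $-1$ for $\bar\psi,\bar\chi$, prevents mixing with the families.

The bilinears $\psi\bar\psi$, $\chi\bar\chi$, $\chi\bar\psi$ and $\psi\bar\chi$ have charges $s-1$, $3$, $1$ and $s+1$. Only the last can be multiplied by $S$. It needs one $\Sigma$ to form an $SU(5)$ singlet, and this uses up the remaining charge. To all orders in $1/\Lambda$, the only mass term containing $S$ is therefore
\begin{equation}
 S\,\bar\chi_{ij}\,\Sigma^i{}_k\,\psi^{kj}
 \;\longrightarrow\; S\sum_{i<j}(v_i-v_j)\,\bar\chi_{ij}\psi^{ij},
\end{equation}
where $v_i$ are the eigenvalues of $\langle\Sigma\rangle$. It vanishes unless one index is a color index and the other a weak index. Thus it involves $Q+\bar Q$ alone.

The $U$ and $E$ components of the $\bm{10}$ have $S$-independent masses of order $\lambda^{s-1}$. The $(\bm1,\bm3)_1$ and $(\bm6,\bm1)_{-2/3}$ components of the $\bm{15}$ have $S$-independent masses of order $\lambda^3$. With rows $(\psi,\chi)$, columns $(\bar\psi,\bar\chi)$ and $\mathcal O(1)$ constants $c_i$, the remaining matrix is
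\begin{equation}
 M_Q=\begin{pmatrix}c_1\lambda^{s-1}&c_2\lambda^{s+1}+c_3\lambda S\\ c_4\lambda&c_5\lambda^3\end{pmatrix}.
\end{equation}
Equation \eqref{eq:M} gives exactly
\begin{equation}
 M_a=\left(\tfrac15,3,2\right)_a\frac{\alpha_a}{4\pi}\frac{F}{S-S_0},\qquad
 S_0=\frac{c_1c_5-c_2c_4}{c_3c_4}\,\lambda^s .
\end{equation}
For generic $|S|\lesssim\lambda^s$, including $S=0$, one pair has mass of order $\lambda$ and the other has $m_\Phi\sim\lambda^{s+1}$.

Since $\det M_Q\sim\lambda^{s-1}\lambda^3$, the new fields affect the gauge couplings like a complete $\bm{10}+\overline{\bm{10}}$ (index 3) at $\lambda^{s-1}$ and a complete $\bm{15}+\overline{\bm{15}}$ (index 7) at $\lambda^3$. Adding the adjoint sector, we find the universal shift
\begin{equation}
 \Delta_a=\big[10+3(s-1)+21\big]\ln\frac1\lambda .
\end{equation}
For $s=7$ we have $m_\Phi\sim10^{11}$ GeV, and $\alpha^{-1}$ is lowered by about 12.

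No other species can be isolated in this way with $\bm5$, $\bm{10}$, $\bm{15}$ and $\bm{24}$ fields and their conjugates, whatever their number and $U(1)_A$ charges. Every charged species except $[Q]$ occurs in just one of these four representations. There it has a companion with the same property, for example $D$ and $L$, or $U$ and $E$. For both companions, a matrix entry is present if its charge is non-negative, and contains $S$ if its charge is at least $s$. Different permutations in the determinant involve independent coefficients and cannot cancel. The determinant therefore depends on $S$ exactly when some permutation of present entries includes an entry containing $S$. This condition is the same for both companions, so they contribute together or not at all.

\section{LHC signature}

Table \ref{tab:ratio} collects the predictions, using $\alpha_1:\alpha_2:\alpha_3\sim1:2:6$ as in \cite{KMS}.

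\begin{table}[h]
\centering
\begin{tabular}{lcccc}\toprule
 & $M_a/\alpha_a\propto$ & $M_1:M_2:M_3$ & $M_2/M_1$ & $M_3/M_2$\\ \midrule
GUT relation & $(1,1,1)$ & $1:2:6$ & 2 & 3\\
$X+\bar X$ & $(5,3,2)$ & $5:6:12$ & 1.2 & 2\\
$SO(10)$ & $(43/5,7,5)$ & $8.6:14:30$ & 1.6 & 2.1\\
$Q+\bar Q$ & $(1/5,3,2)$ & $1/5:6:12$ & 30 & 2\\ \bottomrule
\end{tabular}
\caption{One-loop gaugino mass ratios.}
\label{tab:ratio}
\end{table}

Appendix \ref{app} shows that the sfermion masses in the two $SU(5)$ models are also those of a single pair, up to power corrections. The kinematic methods of KMS therefore apply to these models. Their benchmark points have Higgs masses of 114--116 GeV and are no longer viable. The ratios of $M_a/\alpha_a$ are unaffected when the overall scale is raised.

For any theory satisfying (A)--(C), a measurement of the gaugino masses determines two properties of the GUT. Define $I_a=M_a/\alpha_a$ and $J=5I_1-3I_2-2I_3$, which is nonzero by \eqref{eq:rule}. From $N_2-N_3=p+q$, $N_3=k-3p$ and $q/p=1-r_H/2$, we obtain
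\begin{equation}\label{eq:inv}
 r_H=4-\frac{24(I_2-I_3)}{J},\qquad \frac kp=3+\frac{12I_3}{J}.
\end{equation}
Neither the messenger masses nor the SUSY-breaking scale is needed. The model of section \ref{sec:X} has $(r_H,k/p)=(2,5)$, and that of section \ref{sec:SO10} has $(0,8)$. In these two models the second number is the adjoint index of the unified group.

KMS did not reconstruct the gluino mass when the lightest MSSM superpartner is a neutralino. For the models of \eqref{eq:family}, equation \eqref{eq:free} predicts it from the bino and wino masses.

\section{Discussion}

KMS identified two effects that compete with gauge mediation. Both are small in the models above.

The first is the K\"ahler operator $S^\dagger S\,f^\dagger f/\Lambda^2$ for a quark or lepton $f$. It gives $\delta m_{\tilde f}^2\sim|F|^2$ in cutoff units. In our models $|\Lambda_\rho|\sim|F|\lambda^{-s}$, so apart from group factors
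\begin{equation}
 \frac{\delta m^2_{\tilde f}}{m^2_{\tilde f}}\sim\left(\frac{4\pi}{\alpha}\right)^2\lambda^{2s}.
\end{equation}
This is of order $10^{-3}$ for $s=6$ and falls quickly with $s$. The enhancement that was accidental in \cite{KMS} is now the factor $\lambda^{-s}$, which is set by a charge.

The second is the one-loop hypercharge $D$ term \cite{DG}. In the mass basis it involves only off-diagonal SUSY-breaking masses $F_{ij}$. Up to logarithms, each term is at most of order $(\alpha_1/4\pi)|F_{ij}|^2/\max(m_i^2,m_j^2)$. Our models have at most one light messenger pair of each species, so every term has a heavy mass in the denominator. Relative to the two-loop masses, the effect is at most of order $(4\pi/\alpha_1)\epsilon^2$, where $\epsilon\lesssim\lambda^4$ is defined in Appendix \ref{app}.

Several questions remain open. We have not built a sector that generates $S$ and $F$. Such a sector could induce other $F$ terms or a $U(1)_A$ $D$ term, which lie outside our assumptions. In the $R$-symmetric models, the size $|S|\sim\lambda^s$ is an input. It enters unification logarithmically, as in \eqref{eq:DX}, and does not enter the gaugino mass ratios. We do not explain the Higgs parameters $\mu$ and $b$. Finally, the two $SU(5)$ models keep the doublet-triplet tuning and the dimension-five proton decay problem of minimal $SU(5)$. The $SO(10)$ model inherits the solution of \cite{M01} to both.

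\section{Summary}

We have replaced the assumption of one dominant messenger by a sum over all heavy fields. In a GUT with an $R$ symmetry satisfying (A)--(C), the gaugino masses are fixed by three integers and one scale. The GUT relation is always violated, by at least the amount in \eqref{eq:gap}, and $X+\bar X$ is the only possible single messenger. The anomalous $U(1)$ model of $SO(10)$ unification then predicts $M_a/\alpha_a\propto(43/5,7,5)$.

The two spectra assumed by KMS are obtained with generic interactions and one-loop coupling unification. The $X+\bar X$ spectrum follows from the $R$ symmetry, and the $Q+\bar Q$ spectrum from holomorphic zeros.

\appendix
\section{Heavy-field effects on the sfermion masses}\label{app}

At leading order in $F$ and in the gauge couplings, the sfermion masses are \cite{GR,CFS}
\begin{equation}
 m_{\tilde f}^2=2\sum_aC_a^{\tilde f}\left(\frac{\alpha_a}{4\pi}\right)^2\sum_{[\rho]}n_a(\rho)\tilde\Lambda_\rho^2,\qquad
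 \tilde\Lambda_\rho^2=\frac{|F|^2}{2}\,\partial\bar\partial\,\mathrm{Tr}\ln^2M_\rho^\dagger M_\rho ,
\end{equation}
where $\partial=\partial/\partial S$ and $C_a^{\tilde f}$ is the quadratic Casimir invariant. Blocks of $M_\rho$ that do not depend on $S$ give no contribution.

In our models, each remaining block has the form $M_0+SM'$. It has at most one small singular value $m_L$, and the others are at least of order $M_H\gg m_L$. We define
\begin{equation}
 \Lambda_0=|F|\lambda^{-s},\qquad \epsilon=\frac{\lambda^s\|M'\|}{M_H}.
\end{equation}
Then $\epsilon\sim\lambda^{\sigma+1}$ in section \ref{sec:X}, $\epsilon\lesssim\lambda^4$ in section \ref{sec:SO10}, and $\epsilon\sim\lambda^s$ in section \ref{sec:Q}. For $s\ge6$, all three are at most of order $\lambda^4$.

Let $\ell=\sum\ln m_i^2$ and $h=\sum\ln^2m_i^2$, summed over the heavy singular values. We have $\ln m_L^2=\ln|\det M_\rho|^2-\ell$, and $\partial\bar\partial\ln|\det M_\rho|^2=0$ by holomorphy. Therefore
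\begin{equation}
 \tilde\Lambda_\rho^2=|\Lambda_\rho-F\partial\ell|^2
 +|F|^2\left(\tfrac12\partial\bar\partial h-\ln m_L^2\;\partial\bar\partial\ell\right).
\end{equation}
If there is no light state, only the term in $h$ is present.

The functions $\ell$ and $h$ are symmetric in the heavy singular values, which are separated from zero and from $m_L$ by a gap of order $M_H$. Each derivative therefore costs a factor $\|M'\|/M_H$, up to logarithms. Thus $F\partial\ell=\mathcal O(\epsilon\Lambda_0)$, and the second-derivative terms are $\mathcal O(\epsilon^2\Lambda_0^2\ln\lambda)$. We conclude that
\begin{equation}
 \tilde\Lambda_\rho^2=|\Lambda_\rho|^2+\mathcal O\!\left(\epsilon+\epsilon^2|\ln\lambda|\right)\Lambda_0^2
\end{equation}
for every species. The fields that drop out of the gaugino masses also drop out of the sfermion masses to this accuracy.

\end{document}
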